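\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\tM}{\widetilde M}

\begin{document}

\title{On polarization tomography\\ without smallness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matrix function $f$ on a Riemannian manifold is to be found from the
solution operators of the equation $D\eta/dt=\pi_{\dot\gamma}f\eta$ along
geodesics joining boundary points. We settle the uniqueness question for
arbitrary smooth $f$ on every compact manifold of dimension $n\geq3$ that has
strictly convex boundary and carries a strictly convex function. For $n\geq4$
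the data determine $f$. For $n=3$ we describe all pairs of fields with equal
data; some of these pairs have different symmetric parts. The same is done
for data with the wave phase deleted. A Lipschitz stability estimate is
proved for the full data.
\end{abstract}

\section{Introduction}

We begin with the optical origin of the problem; details can be found in
Section 5.1 of \cite{Sh1}. In a weakly anisotropic medium, light follows the
geodesics $\gamma$ of the isotropic background, and the anisotropy is felt
only by the polarization vector $\eta\in\dot\gamma^\bot$. This vector obeys
$$
\frac{D\eta}{dt}=\pi_{\dot\gamma}f\eta,
\eqno{(1.1)}
$$
where $\pi_{\dot\gamma}$ projects orthogonally onto $\dot\gamma^\bot$ and the
tensor field $f$ describes the anisotropy. In optics the dimension is $n=3$
and $f$ is skew-Hermitian. We allow any $n\geq3$ and any smooth complex $f$.
By comparing the incoming and outgoing polarizations on every ray one obtains
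an operator valued function $\Phi[f]$. If the phase of the wave is not
recorded, each operator is known only up to a scalar factor; we denote these
reduced data by $\Psi[f]$. The question is what $\Phi[f]$ and $\Psi[f]$ tell
about $f$.

Novikov and Sharafutdinov \cite[Theorem 5.1]{NS} proved uniqueness and
stability for $\Phi$ when both the curvature and the $C^1$-norms of the
fields are small. For $n=3$ they found a nonuniqueness and excluded it by
requiring the difference of the two fields to be closed. Small fields are
also the subject of \cite{Sh2}, which treats $\Psi$, and of \cite{N}, which
gives a reconstruction algorithm in ${\mathbb R}^3$. Holman \cite{H} proved
local uniqueness and stability near generic fields for generic metrics, on a
subspace of fields if $n=3$. The work closest to ours is that of Paternain,
Salo, Uhlmann and Zhou \cite{PSUZ}. They inverted the ray transform with an
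invertible matrix weight on manifolds with a strictly convex function, and
applied their method to $\Phi$, with no smallness condition, in dimensions
$n\geq5$. On the same manifolds and for $n\geq3$, Uhlmann and Zhai \cite{UZ}
proved the injectivity of the transverse ray transform, which is the
linearization of the problem at $f=0$ on symmetric fields. To our knowledge,
global uniqueness has remained open for $n=3$ and $n=4$.

Our main result, Theorem 5.1, gives necessary and sufficient conditions for
$\Phi[f_1]=\Phi[f_2]$ and for $\Psi[f_1]=\Psi[f_2]$. It holds for all
$n\geq3$ and all smooth fields, on any manifold with strictly convex boundary
and a strictly convex function. Manifolds of small curvature in the sense of
\cite{NS} belong to this class (Lemma 2.1), and so do some manifolds with
conjugate points. For $n\geq4$, $\Phi$ is injective.

For $n=3$ the answer is different from the one suggested by the
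linearization at zero. Two fields with equal data $\Phi$ coincide if their
difference is closed. They also coincide, with no condition on the
difference, if the trace free symmetric part of one of them is nonzero on a
dense set. On the other hand, even the symmetric part of a skew-Hermitian
field is not determined in general: an inclusion surrounded by a layer that
turns the polarization through a right angle can be mistaken for an inclusion
of the opposite sign.

Theorem 6.1 extends the stability estimate of \cite{NS} to every bounded set
of smooth fields. Its constant is obtained by compactness and, unlike the
constant in \cite{NS}, depends on bounds for higher derivatives.

As in \cite{Ve} and \cite{NS}, we pass to a linear problem with unknown
weights. We study it with the exponentially weighted averages of Uhlmann and
Vasy \cite{UV}, in the scaling of \cite{Va}. Such averages see only geodesics
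that are almost tangent to a hypersurface, and for $n=3,4$ these directions
are too few to control all components of $f$ uniformly. The new step is to
differentiate the data first by a Riemannian version of John's operators
\cite{J}. The Nullstellensatz, used as in the theory of coercive inequalities
\cite{Sm}, then reduces the problem to the scalar ray transform. For $n=3$ we
also enlarge the class of equations until it is invariant under rotations
about the ray, and fix the rotation by a normal gauge, in the spirit of
\cite{SUV}.

Section 2 fixes the geometric setting. Section 3 proves a uniqueness theorem
for ray transforms with noninvertible weights and applies it to tensor
fields. The special features of dimension three are treated in Section 4.
The main theorem is stated and proved in Section 5, and the stability
estimate in Section 6.

\section{Setting of the problem and notation}

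Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\geq3$
with strictly convex boundary and outward unit normal $\nu$. It satisfies the
{\it foliation condition} if some $\varphi\in C^\infty(M)$ has positive
definite Hessian. We quote the following from Lemma 2.1 of \cite{PSUZ}. The
condition holds if the sectional curvature is nonnegative, or if $M$ is simply
connected and has no focal points. It implies that $M$ is non-trapping and
contractible, that $\varphi$ has a unique minimum point $x_*$, and that
$d\varphi\neq0$ on $M'=M\setminus\{x_*\}$.

The hypothesis of \cite{NS} is that $M$ is non-trapping and that
$k(M,g)=\sup_\gamma\int_0^l tK(t)\,dt$ is small. Here $\gamma:[0,l]\to M$ runs
over unit speed geodesics between boundary points, and $K(t)$ is the largest
absolute value of the curvature of a plane containing $\dot\gamma(t)$.

\begin{Lemma}
A non-trapping manifold with strictly convex boundary and $k(M,g)\leq2/5$
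satisfies the foliation condition.
\end{Lemma}

{\bf Proof.} The manifold is contractible \cite{T}, so it is enough to
exclude focal points. Let $Y$ be a normal Jacobi field with $Y(0)=0$,
$Y'(0)=e$, $|e|=1$, written in a parallel frame. The bound $\int tK\,dt\leq
k=k(M,g)$ holds also for geodesics issued from interior points. Hence the
Jacobi equation gives $|Y'-e|\leq k\sup|Y'|$, and so
$|Y'-e|\leq k/(1-k)<1/\sqrt2$. The same bound holds for $|Y/t-e|$. Both $Y$
and $Y'$ thus make angles less than $\pi/4$ with $e$, and $(|Y|^2)'>0$ for
$t>0$. \hfill$\Box$

\medskip

{\it The foliation condition is assumed from now on.} We fix a smooth real
vector field $X$ on $M'$ such that
$$
X\varphi>0\quad\mbox{on } M',\qquad
\langle X,\nu\rangle>0\quad\mbox{on } M'\cap\partial M.
\eqno{(2.1)}
$$
It exists by a partition of unity, because $\nabla\varphi$ is not a
nonpositive multiple of $\nu$ at any $x\in M'\cap\partial M$. Otherwise
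$\varphi$ would increase along a geodesic from $x$ to $x_*$.

Attaching a thin collar to $M$, we obtain a manifold $M_1$ that satisfies the
foliation condition with an extension of $\varphi$, and in which a geodesic
leaving $M$ never returns to it. Let $\tM$ be the interior of $M_1$ and
$\tM'=\tM\setminus\{x_*\}$. We extend $X$ smoothly to $\tM'$. An orthonormal
frame on $M_1$ is fixed and used to regard tensor fields as vector functions.

The unit sphere bundle is $\Omega M$, and $\partial_+\Omega M$ and
$\partial_-\Omega M$ consist of its outward and inward vectors, tangent
vectors included. The geodesic with initial data $(x,\xi)$ is
$\gamma_{x,\xi}$, and $H$ is the covariant derivative along the geodesic
flow. A dot denotes the complex {\it bilinear} extension of $g$, by which
vectors and covectors are identified. Second rank tensors are regarded as
operators, and $E$ is the identity. Put
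$$
\pi_\xi\eta=\eta-\frac{\eta\cdot\xi}{\xi\cdot\xi}\,\xi,\qquad
P_\xi f=\pi_\xi f\pi_\xi,\qquad
Q_\xi f=P_\xi f-\frac{\tr P_\xi f}{n-1}\,\pi_\xi .
$$
As in \cite{NS}, $\Phi[f]=U|_{\partial_+\Omega M}$, where
$$
HU=(P_\xi f)U\quad\mbox{on }\Omega M,\qquad U|_{\partial_-\Omega M}=E.
\eqno{(2.2)}
$$
Replacing $P_\xi$ by $Q_\xi$ in (2.2) defines $\Psi[f]$. Finally,
$S[f](\gamma)=\int_\gamma\tr(P_{\dot\gamma}f)\,dt$. A geodesic between
boundary points is identified with its final vector in $\partial_+\Omega M$.

\begin{Lemma}
The restrictions of $\Phi[f_1]$ and $\Phi[f_2]$ to $\xi^\bot$ are proportional
at every point of $\partial_+\Omega M$ if and only if $\Psi[f_1]=\Psi[f_2]$.
Moreover, $\Phi[f_1]=\Phi[f_2]$ if and only if $\Psi[f_1]=\Psi[f_2]$ and
$S[f_2-f_1]=0$.
\end{Lemma}

{\bf Proof.} Both $\Phi[f]$ and $\Psi[f]$ fix $\xi$. On $\xi^\bot$ we have
$\Phi[f]=e^{S[f]/(n-1)}\Psi[f]$ and $\det\Psi[f]=1$. This gives the ``if''
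statements. Proportionality implies $\Psi[f_2]=c\Psi[f_1]$ on $\xi^\bot$ with
a continuous $c$ such that $c^{n-1}=1$. Each hemisphere of outward vectors is
connected and $c=1$ on its equator, so $c=1$. If $\Phi[f_1]=\Phi[f_2]$, then
also $e^{S[f_2-f_1]/(n-1)}=1$, and $S[f_2-f_1]=0$ by the same continuity
argument. \hfill$\Box$

\section{Linear problem}

A {\it weight} is a smooth $m'\times m$ matrix function $W(x,\xi)$,
$\xi\neq0$, positively homogeneous of degree zero in $\xi$. For a
${\mathbb C}^m$-valued function $h$ and a unit speed geodesic $\gamma$, set
$$
I_Wh(\gamma)=\int W(\gamma,\dot\gamma)h(\gamma)\,dt .
$$
In local coordinates, let $\zeta$ be a covector variable and
$$
j_{kl}=\zeta_k\frac{\partial}{\partial\xi^l}
-\zeta_l\frac{\partial}{\partial\xi^k}.
$$
Consider the ring of polynomials in $\zeta$ whose coefficients are smooth
functions of $(x,\xi)$ on a given open set. Let ${\cal M}_W$ be the module
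over this ring generated by the rows of the matrices
$$
(\zeta\cdot\xi)E_m,\qquad j_{k_1l_1}\dots j_{k_dl_d}W\quad(d\geq0),
\eqno{(3.1)}
$$
where $E_m$ is the unit $m\times m$ matrix. This definition does not depend
on coordinates and does not use homogeneity. By the Leibniz rule,
$$
{\cal M}_{BW}\subset{\cal M}_W\quad\mbox{for every smooth matrix } B(x,\xi).
\eqno{(3.2)}
$$
We say that $W$ is of {\it finite type} if near every point $(x,\xi)$ there
is an $N$ such that the rows of $(\zeta\cdot X)\zeta^\alpha E_m$ belong to
${\cal M}_W$ for all $|\alpha|=N$.

\begin{Theorem}
Let $W$ be a weight of finite type over $\tM'$, and let
$h\in C^\infty(M';{\mathbb C}^m)$. If $I_Wh$ vanishes on all geodesics of $M'$
between boundary points, then $h=0$.
\end{Theorem}

Invertible weights are of finite type, and for them the result is due to
\cite{UV} and \cite{PSUZ}. We will use the case $W=1$ in the form
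$$
S[\mu E]=0\ \Longrightarrow\ \mu=0\qquad(\mu\in C^\infty(M)).
\eqno{(3.3)}
$$

The proof rests on three local lemmas. Let $x=(x',x^n)$ be coordinates near a
point $0\in\tM'$ in which $X^n>0$ and the Hessian $(-\Gamma^n_{kl})$ of $x^n$
is positive definite. Lengths and the balls $B_r=\{|x|<r\}$ refer to these
coordinates. Put
$$
\Xi=\{\xi\mid\xi^n=0,\ 1\leq|\xi'|\leq2\}.
$$
We fix a small $t_0>0$ and take $r$ much smaller than $t_0$. We write $\gamma$
for $\gamma_{x,\xi}(t)$, where $x\in B_r$, $\xi$ is near $\Xi$ and
$|t|\leq t_0$. Integrals in $t$ are taken over this interval. For
$h\in C_0^\infty(B_{r/2};{\mathbb C}^m)$, let
$$
u(x,\xi)=\int W(\gamma,\dot\gamma)h(\gamma)\,dt.
\eqno{(3.4)}
$$
The integrand vanishes for $|t|\geq t_0/2$. The notation $O(t^d)$ stands for
$t^d$ times a smooth function of $(x,\xi,t)$.

\begin{Lemma}
There exist $N$ and, near $\{0\}\times\Xi$, matrix differential operators
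${\cal P}_\alpha$ $(|\alpha|=N)$ in $(x,\xi)$ and finitely many smooth matrices
$c_{\alpha\beta}(x,\xi,t)$, all independent of $h$, such that
$$
{\cal P}_\alpha u=\int(X\partial^\alpha h)(\gamma)\,dt
+\sum_\beta\int c_{\alpha\beta}\,(\partial^\beta h)(\gamma)\,dt
\eqno{(3.5)}
$$
and $c_{\alpha\beta}=O(t^{2d-1})$ for $|\beta|=N+d$, $d\geq1$.
\end{Lemma}

{\bf Proof.} Let the operators
$$
Z_k=\frac{\partial}{\partial x^k}
-\Gamma^i_{kl}\xi^l\frac{\partial}{\partial\xi^i},\qquad
J_{kl}=Z_k\frac{\partial}{\partial\xi^l}-Z_l\frac{\partial}{\partial\xi^k}
$$
act componentwise. From
$\gamma^i=x^i+t\xi^i-\frac12t^2\Gamma^i_{kl}(x)\xi^k\xi^l+O(t^3)$ we find
$$
Z_k\gamma^i=\delta^i_k-t\Gamma^i_{kl}\xi^l+O(t^2),\qquad
\frac{\partial\gamma^i}{\partial\xi^k}=tZ_k\gamma^i+O(t^3).
\eqno{(3.6)}
$$
For a function $G(x)$ this yields
$$
\begin{array}{c}
Z_k[G(\gamma)]=(\partial_kG)(\gamma)+O(t)(\partial G)(\gamma),\qquad
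\partial_{\xi^k}[G(\gamma)]=O(t)(\partial G)(\gamma),\\[2mm]
J_{kl}[G(\gamma)]=O(t)(\partial G)(\gamma)+O(t^3)(\partial^2G)(\gamma),
\end{array}
\eqno{(3.7)}
$$
where $\partial G$ and $\partial^2G$ denote the collections of first and
second derivatives. The factor $t^3$ appears because
$t\,\partial^2G(Z_k\gamma,Z_l\gamma)$ is symmetric in $k,l$ and cancels.

Let ${\cal E}_d$ be the set of finite formal sums
$\sum c_\beta(x,\xi,t)(\partial^\beta h)(\gamma)$ with smooth coefficients
such that $c_\beta=O(t^{3(|\beta|-d)})$ for $|\beta|>d$. The {\it symbol} of
such a sum is $\sum_{|\beta|=d}c_\beta(x,\xi,0)\zeta^\beta$. By (3.7) and the
Leibniz rule, $Z_k$ and $J_{kl}$ map ${\cal E}_d$ to ${\cal E}_{d+1}$. The
first operator multiplies the symbol by $\zeta_k$. For the second one, the
only terms that contribute to the new symbol are
$$
\partial_{\xi^l}c_\beta\; Z_k[(\partial^\beta h)(\gamma)]
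-\partial_{\xi^k}c_\beta\; Z_l[(\partial^\beta h)(\gamma)],\qquad|\beta|=d,
$$
so $J_{kl}$ acts on symbols as $j_{kl}$.

The integrand of (3.4) lies in ${\cal E}_0$ and has the symbol $W$. Hence
$Z^\mu J_{k_1l_1}\dots J_{k_dl_d}u$ is the integral of an element of
${\cal E}_{|\mu|+d}$ with the symbol $\zeta^\mu j_{k_1l_1}\dots j_{k_dl_d}W$.
Also, $\partial_t[(\partial^\mu h)(\gamma)]\in{\cal E}_{|\mu|+1}$ has the
symbol $(\zeta\cdot\xi)\zeta^\mu E_m$ and zero integral.

By a partition of unity, the finite type condition holds with a single $N$
near $\{0\}\times\Xi$. The generators (3.1) are homogeneous in $\zeta$.
Therefore $(\zeta\cdot X)\zeta^\alpha E_m$ is a combination, with
coefficients smooth in $(x,\xi)$, of the above symbols of degree $N+1$. The
same combination of the operators $Z^\mu J_{k_1l_1}\dots J_{k_dl_d}$ defines
${\cal P}_\alpha$. Then ${\cal P}_\alpha u-\int(X\partial^\alpha h)(\gamma)dt$
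is the integral of an element of ${\cal E}_{N+1}$ with zero symbol. Its
coefficients of order $N+d$ are $O(t)$ for $d=1$, and $O(t^{3d-3})$ for
$d\geq2$, in which case $3d-3\geq2d-1$. \hfill$\Box$

\medskip

For $\chi\in C_0^\infty(\{1<|\xi'|<2\}\times{\mathbb R})$ and small $\ep>0$,
define
$$
\Lambda_\chi u(x)=\ep^{-2}e^{x^n/\ep^2}\int\chi(\xi',\xi^n/\ep)\,u(x,\xi)\,d\xi,
\qquad
\|G\|_\ep=\|e^{x^n/\ep^2}G\|_{L^2},
$$
$$
\tn{w}^2=\int_{B_r}\big(|w|^2+\ep^2|\partial_{x'}w|^2
+\ep^4|\partial_nw|^2\big)\,dx .
$$
The next lemma is a variant of the main estimate of \cite{UV} and \cite{Va},
and the Gaussian computation in its proof comes from there. We include the
proof since general amplitudes are needed.

\begin{Lemma}
{\rm(a)} For every $\chi$, smooth $c(x,\xi,t)$ and integer $d\geq0$,
$$
\tn{\Lambda_\chi\textstyle\int t^dc\,G(\gamma)\,dt}\leq C\ep^d\|G\|_\ep .
$$
{\rm(b)} There is a $\chi$ for which
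$\|G\|_\ep\leq C\tn{\Lambda_\chi\int G(\gamma)\,dt}$.

\noindent
Both estimates hold for every sufficiently small $r$, all
$G\in C_0^\infty(B_{r/2})$ and all $\ep<\ep(r,\chi)$, with $C$ independent of
$G$ and $\ep$.
\end{Lemma}

{\bf Proof.} Write $\gamma=x+ty$. Since $t_0$ is small, $\xi\mapsto y$ is a
diffeomorphism. Its inverse is $\xi=y-t\kappa(x,y,t)$, where $\kappa$ is
smooth and $\kappa^i(x,y,0)=-\frac12\Gamma^i_{kl}y^ky^l$. In particular
$\kappa^n\geq c_0>0$ in the region considered. Substitute
$$
y=(\omega,\ep s),\qquad t=\ep T,\qquad\theta=(\omega,s),\qquad
\tilde G=e^{x^n/\ep^2}G .
$$
The function estimated in (a) becomes $\ep^dA\tilde G$, where
$$
A\tilde G(x)=\int F_{\ep,x}(\theta,T)\,
\tilde G(x'+\ep T\omega,\,x^n+\ep^2Ts)\,d\theta\,dT,
\eqno{(3.8)}
$$
$$
F_{\ep,x}=T^de^{-Ts}\chi(\omega-\ep T\kappa',\,s-T\kappa^n)\,\tilde c .
$$
Here $\tilde c$ is the product of $c$, the Jacobian
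$|\det\partial\xi/\partial y|$ and a cutoff in $C_0^\infty(-t_0,t_0)$ equal
to 1 for $|t|\leq t_0/2$. Both $\tilde c$ and $\kappa$ are evaluated at
$(x,(\omega,\ep s),\ep T)$. On the support of $F_{\ep,x}$ we have
$$
|\omega|\leq C,\qquad|s|\leq C(1+|T|),\qquad Ts\geq c_0T^2-C|T|,
$$
and differentiation in $(x,\theta,T)$ produces only factors of polynomial
growth. Thus $F_{\ep,x}$ and each of its $x$-derivatives are bounded in the
Schwartz space ${\cal S}({\mathbb R}^{n+1})$, uniformly in $(\ep,x)$.

For $F\in{\cal S}({\mathbb R}^{n+1})$, put
$\sigma[F](\eta)=\int e^{iT\theta\cdot\eta}F(\theta,T)\,d\theta\,dT$, with the
Euclidean product in the exponent. Integrating first in $\theta$, we obtain
$$
|\sigma[F](\eta)|\leq\|F\|_*\int\frac{dT}{(1+|T|+|T||\eta|)^2}
=\frac{2\|F\|_*}{1+|\eta|}
\eqno{(3.9)}
$$
for a Schwartz seminorm $\|\cdot\|_*$. The operator $A$ has the left symbol
$\sigma[F_{\ep,x}](\eta)$, where $\eta=(\ep\zeta',\ep^2\zeta_n)$. For any
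symbol $q$ smooth in $x$,
$$
\|q(x,D)\tilde G\|_{L^2(B_r)}\leq C_n\sum_{|\mu|\leq n}r^{|\mu|}
\sup_{B_r\times{\mathbb R}^n}|\partial_x^\mu q|\;\|\tilde G\|_{L^2}.
\eqno{(3.10)}
$$
To see this, bound $\sup_{z\in B_r}|q(z,D)\tilde G(x)|^2$ by the Sobolev
inequality in $z$, integrate in $x$, and use the Plancherel formula. The
symbols of $A$, $\ep\partial_{x'}A$ and $\ep^2\partial_nA$ are $\sigma$,
$i\eta'\sigma+\ep\partial_{x'}\sigma$ and
$i\eta_n\sigma+\ep^2\partial_n\sigma$. So (3.9) and (3.10) prove (a).

Now let $d=0$, $c=1$. As $(\ep,x)\to(0,0)$, the amplitude tends to
$$
F_0=e^{-Ts}\chi(\omega,s-T\kappa_0),\qquad
\kappa_0=\kappa^n(0,(\omega,0),0).
$$
The convergence is pointwise and hence, by boundedness, takes place in
${\cal S}$. Take for a moment $\chi(\omega,s)=\chi_0(\omega)e^{-s^2/(2\kappa_0)}$
with a radial $\chi_0\in C_0^\infty(\{1<|\omega|<2\})$, $\chi_0\geq0$,
$\chi_0\not\equiv0$. Then
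$F_0=\chi_0\exp(-s^2/(2\kappa_0)-\kappa_0T^2/2)\in{\cal S}$, and two Gaussian
integrations give
$$
\sigma[F_0](\eta)=\frac{2\pi}{\sqrt{1+\eta_n^2}}\int\chi_0(\omega)
\exp\Big(-\frac{(\omega\cdot\eta')^2}{2\kappa_0(1+\eta_n^2)}\Big)d\omega .
$$
Since $n-1\geq2$, the integral of $\chi_0$ over the slab
$(\omega\cdot\eta')^2\leq1+\eta_n^2$ is at least a constant times
$\min\big(1,\sqrt{1+\eta_n^2}/|\eta'|\big)$. Therefore
$$
|\sigma[F_0](\eta)|\geq c_1(1+|\eta|)^{-1},\qquad c_1>0.
\eqno{(3.11)}
$$
Cutting $\chi$ off at large $|s|$ changes $F_0$ arbitrarily little in
${\cal S}$. By (3.9), we can therefore fix a compactly supported $\chi$ for
which (3.11) holds with a smaller $c_1$.

Let $A_0$ be the operator (3.8) with the amplitude $F_0$. By (3.11), the norm
$\tn{A_0\tilde G}$ taken over the whole of ${\mathbb R}^n$ is at least
$c_1\|\tilde G\|_{L^2}/2$. Furthermore,
$$
A_0\tilde G(x)=\int k_0(z)\tilde G(x'+\ep z',x^n+\ep^2z^n)\,dz,\qquad
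k_0(z)=\int F_0(z/T,T)|T|^{-n}dT,
$$
and $k_0$ decays rapidly with its derivatives on $|z|\geq1$. For
$x\notin B_r$ only $|z|\geq r/(2\ep)$ contributes. By Young's inequality, the
exterior of $B_r$ contributes $o(1)\|\tilde G\|_{L^2}$ to the norm as
$\ep\to0$ with $r$ fixed. Finally, (3.9) and (3.10) give
$$
\tn{(A-A_0)\tilde G}\leq
C\Big(\sup_{x\in B_r}\|F_{\ep,x}-F_0\|_*+r+\ep\Big)\|\tilde G\|_{L^2}
$$
with $C$ independent of $r$ and $\ep$. Choosing first $r$ and then $\ep$
small, we obtain (b). \hfill$\Box$

\begin{Lemma}
Let $\chi$ be as in Lemma 3.3{\rm(b)}. For every sufficiently small $r$, all
$h\in C_0^\infty(B_{r/2};{\mathbb C}^m)$ and $\ep<\ep(r)$,
$$
\|h\|_\ep\leq C\sum_{|\alpha|=N}\tn{\Lambda_\chi{\cal P}_\alpha u}.
\eqno{(3.12)}
$$
\end{Lemma}

{\bf Proof.} Put $\Theta=\sum_{|\beta|\leq N}\|\partial^\beta h\|_\ep$ and
apply $\Lambda_\chi$ to (3.5). By Lemma 3.3(a), the terms with $|\beta|\leq N$
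are bounded by $C\Theta$.

Let $|\beta|=N+d$, $d\geq1$. The matrix $t^{-1}\partial\gamma/\partial\xi$ is
smooth and invertible by (3.6). Hence $t(\partial_kG)(\gamma)$ is a smooth
combination of the derivatives $\partial_{\xi^l}[G(\gamma)]$. Using this $d$
times, we get
$$
c_{\alpha\beta}(\partial^\beta h)(\gamma)=t^{d-1}\sum_{|\mu|\leq d}
\partial_\xi^\mu\big[c_\mu\,(\partial^{\beta'}h)(\gamma)\big],
\qquad|\beta'|=N,
$$
with smooth $c_\mu$. Integration by parts moves $\partial^\mu_\xi$ to
$\chi(\xi',\xi^n/\ep)$ at the cost of at most $\ep^{-d}$. By Lemma 3.3(a),
the term is bounded by $C\ep^{-d}\ep^{d-1}\Theta$. Lemma 3.3(b) now gives
$$
\|X\partial^\alpha h\|_\ep\leq
C\tn{\Lambda_\chi{\cal P}_\alpha u}+C\ep^{-1}\Theta .
\eqno{(3.13)}
$$
For a real vector field $Y$ with $Y^n>0$, the identity
$$
-2\,{\rm Re}\int e^{2x^n/\ep^2}\,\bar G\,YG\,dx
=\int\big(2\ep^{-2}Y^n+\partial_iY^i\big)e^{2x^n/\ep^2}|G|^2dx
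$$
shows that $\|G\|_\ep\leq C\ep^2\|YG\|_\ep$. We use this with $Y=\partial_n$
for the derivatives of order less than $N$, and with $Y=X$ for those of order
$N$. The result is
$\Theta\leq C\ep^2\sum_{|\alpha|=N}\|X\partial^\alpha h\|_\ep$. Inserting
(3.13) and absorbing the term $C\ep\Theta$, we arrive at (3.12).
\hfill$\Box$

\medskip

{\bf Proof of Theorem 3.1.} We first show that $h$ vanishes to infinite order
on $M'\cap\partial M$. Let $\rho$ be the distance to the boundary, and suppose
that $h=\rho^dh_d$ near $M'\cap\partial M$ with a smooth $h_d$. Fix a boundary
point $x\in M'$ and a unit vector $\xi\in T_x(\partial M)$. Geodesics issued
from $x$ in inward directions tending to $\xi$ shrink to $x$. Dividing the
equality $I_Wh=0$ by $\int\rho^ddt$ and passing to the limit, we find
$W(x,\xi)h_d(x)=0$. For $\zeta=d\rho(x)$, the vector fields $j_{kl}$ are
tangent to the hyperplane $T_x(\partial M)$. So all matrices (3.1) annihilate
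$h_d(x)$ at $(x,\xi,\zeta)$. Since $\zeta\cdot X\neq0$ by (2.1), the finite
type condition gives $h_d(x)=0$. By induction on $d$, the extension of $h$ by
zero is smooth on $\tM'$.

Suppose $h\not\equiv0$. Let $x_1$ be a maximum point of $\varphi$ on the
closure of $\{h\neq0\}$. Then $\varphi(x_1)>\varphi(x_*)$. Choose coordinates
centered at $x_1$ with
$$
x^n=\varphi-\varphi(x_1)-c_2\,{\rm dist}(\cdot,x_1)^2,
$$
where $c_2>0$ is so small that $x^n$ is strictly convex near $x_1$. Then
$X^n>0$ near $x_1$, and $x^n\leq-c_3|x|^2$ on $\supp h$ for some $c_3>0$.

If $(x,\xi)$ is close to $\{0\}\times\Xi$, the strict convexity of $\varphi$
shows that $\gamma_{x,\xi}$ avoids $x_*$ and lies in
$\{\varphi>\varphi(x_1)\}$ for $|t|\geq t_0/2$. Hence the integral (3.4) of
$h$ vanishes near $\{0\}\times\Xi$. Fix $r$ so small that this holds near
$\bar B_r\times\Xi$ and that Lemma 3.4 applies. Take $0<\delta<c_3r^2/12$ and
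a smooth $\psi(x^n)$ equal to 1 for $x^n\geq-2\delta$ and to 0 for
$x^n\leq-3\delta$. Then $\psi h\in C^\infty_0(B_{r/2};{\mathbb C}^m)$.

Let $u$ be the integral (3.4) of $\psi h$. By convexity,
$\gamma^n\geq x^n-C(\xi^n)^2$. So, if $x^n>-\delta$ and $\xi^n$ is small, then
$\psi(\gamma)=1$ and $u(x,\xi)=0$. For small $\ep$, the functions
$\Lambda_\chi{\cal P}_\alpha u$ are therefore supported in
$\{x^n\leq-\delta\}$, and (3.12) gives
$$
\|e^{x^n/\ep^2}\psi h\|_{L^2}\leq C\ep^{-2}e^{-\delta/\ep^2}.
$$
Letting $\ep\to0$, we see that $h=0$ for $x^n>-\delta$. This contradicts the
choice of $x_1$. \hfill$\Box$

\medskip

To apply the theorem to tensor fields we need an algebraic fact.

\begin{Lemma}
Let $f$ be a second rank tensor at $x$, symmetric if $n=3$. Let $\xi_0\neq0$
be real, $\zeta\neq0$ be complex, and $\zeta\cdot\xi_0=0$. If
$j_{k_1l_1}\dots j_{k_dl_d}Q_\xi f=0$ at $\xi=\xi_0$ for all $d\geq0$ and all
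indices, then $f$ is a multiple of $E$.
\end{Lemma}

{\bf Proof.} The function $Q_\xi f$ is rational in $\xi$, and the constant
vector fields $j_{kl}$ span the complex hyperplane $\zeta\cdot\xi=0$. Hence
$Q_\xi f=0$ for all $\xi$ in this hyperplane with $\xi\cdot\xi\neq0$. It
follows that $z\cdot fy=0$ whenever $y\cdot z=0$ and there is a $\xi$ with
$\xi\cdot\xi\neq0$ orthogonal to $\zeta,y,z$.

Let $n\geq4$. Choose a real orthonormal basis $e_1,\dots,e_{n-1}$ of
$\xi_0^\bot$ with $\zeta\cdot e_3\neq0$. The vectors $\zeta,e_1,e_2$ are
independent. So, for all $(y,z)$ near $(e_1,e_2)$, the required $\xi$ can be
found near $\xi_0$. Thus the bilinear form $z\cdot fy$ vanishes on an open
part of the irreducible quadric $y\cdot z=0$, and is a multiple of $y\cdot z$.

Let $n=3$. If $y\cdot y=0$ and $\zeta\cdot y\neq0$, then $\xi=\zeta\times y$
satisfies $\xi\cdot\xi=-(\zeta\cdot y)^2\neq0$. So $y\cdot fy$ vanishes on a
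dense part of the irreducible cone $y\cdot y=0$, and is a multiple of
$y\cdot y$. Since $f$ is symmetric, the claim follows. \hfill$\Box$

\begin{Theorem}
Let $p,q$ be smooth invertible $n\times n$ matrix functions on $\Omega\tM'$.
Let $f$ be a smooth trace free tensor field on $M'$, symmetric if $n=3$. If
$\int_\gamma p(Q_{\dot\gamma}f)q\,dt=0$ for all geodesics of $M'$ between
boundary points, then $f=0$.
\end{Theorem}

{\bf Proof.} Regard $Q=Q_\xi$ as a weight on the space ${\mathbb C}^m$ of
tensors in question, and fix $(x,\xi_0)$. For every complex $\zeta\neq0$, the
matrices (3.1) have no common null vector. This is clear if
$\zeta\cdot\xi_0\neq0$, and follows from Lemma 3.5 otherwise. By the
Nullstellensatz, the ideal generated by the $m\times m$ minors formed from
their rows contains all monomials $\zeta^\alpha$ of some degree $N$. By
Cramer's rule, all rows of $\zeta^\alpha E_m$ are then polynomial combinations
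of the rows of (3.1) at $(x,\xi_0)$. Taking homogeneous parts of degree $N$,
we see that this is the surjectivity of a linear map between finite
dimensional spaces. The map depends smoothly on $(x,\xi)$ and so has a smooth
right inverse nearby. Thus, locally,
$$
\mbox{the rows of }\zeta^\alpha E_m\mbox{ belong to }{\cal M}_Q
\mbox{ for }|\alpha|=N.
\eqno{(3.14)}
$$
By (3.2), the weight $f\mapsto p(Q_\xi f)q$ is of finite type, and Theorem 3.1
applies. \hfill$\Box$

\section{Three-dimensional case}

Let $n=3$ and orient $M_1$. Put $L_v\eta=v\times\eta$. Every tensor field has
a unique representation
$$
f=a+\mu E+L_v,
\eqno{(4.1)}
$$
where $a$ is symmetric and trace free, $\mu$ is a function and $v$ is a vector
field. The field $f$ is {\it closed} in the sense of \cite{NS} exactly when
$\dv v=0$. By formulas (4.1) and (4.2) of \cite{NS}, for $|\xi|=1$,
$$
P_\xi L_v=Q_\xi L_v=(v\cdot\xi)L_\xi,\qquad HL_\xi=0 .
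$$
On $\xi^\bot$, the operator $L_\xi$ is the rotation through a right angle.
Hence $L_\xi^2=-\pi_\xi$, and $L_\xi$ anticommutes with $Q_\xi a$.

For trace free symmetric fields $a,b$ and a vector field $v$, put
$$
A(a,b,v)=Q_\xi a+L_\xi Q_\xi b+(v\cdot\xi)L_\xi .
\eqno{(4.2)}
$$
Then $Q_\xi f=A(a,0,v)$. For a complex function $\lambda(x)$, let
$R_\lambda=\exp(\lambda L_\xi)$ be the rotation about $\xi$ considered in
\cite{NS}. We have $HR_\lambda=(\nabla\lambda\cdot\xi)L_\xi R_\lambda$ and
$R_\lambda(Q_\xi a)R_\lambda^{-1}=R_{2\lambda}Q_\xi a$. Therefore the equation
$HU=(Q_\xi f)U$ implies
$$
H(R_\lambda U)=A(a\cos2\lambda,\ a\sin2\lambda,\ v+\nabla\lambda)\,R_\lambda U.
\eqno{(4.3)}
$$
This is the reason for allowing the middle term in (4.2).

Suppose that two fields $f_i=a_i+\mu_iE+L_{v_i}$ and a function
$\lambda\in C^\infty(M)$ satisfy
$$
\lambda|_{\partial M}=0,\qquad v_2=v_1+\nabla\lambda,\qquad
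a_1\sin2\lambda=0,\qquad a_2=a_1\cos2\lambda .
\eqno{(4.4)}
$$
Since $R_\lambda=E$ on the boundary, (4.3) shows that $\Psi[f_1]=\Psi[f_2]$.
The nonuniqueness found in \cite{NS} corresponds to $f_1=0$.

{\bf Example.} Let $w\not\equiv0$ be a vector field supported in the interior
of $M$, and let $dw$ be its symmetrized covariant derivative. Choose $\lambda$
equal to $\pi/2$ on $\supp w$ and to 0 near $\partial M$. Put
$$
f_1=dw-\tfrac12(\dv w)E,\qquad f_2=-f_1+L_{\nabla\lambda}.
$$
Then (4.4) holds. Also $\tr P_\xi f_1=\tr f_1-\xi\cdot f_1\xi=-H(w\cdot\xi)$,
so that $f_1\not\equiv0$ and $S[f_1]=S[f_2]=0$. By Lemma 2.2,
$\Phi[f_1]=\Phi[f_2]$, although the symmetric parts of the two fields are
opposite. Both fields are skew-Hermitian if $w$ is imaginary and $\lambda$ is
real.

\medskip

The next two statements will show that (4.4) is also necessary.

\begin{Lemma}
For every smooth vector field $v$ on $M$ there is $\lambda\in C^\infty(M')$
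that vanishes on $M'\cap\partial M$ and satisfies $(v-\nabla\lambda)\cdot X=0$.
If $v=\nabla\lambda$ on $M'$, then $\lambda$ extends smoothly to $M$.
\end{Lemma}

{\bf Proof.} The forward trajectory of $X$ from $x\in M'$ stays in the compact
set $\{\varphi\geq\varphi(x)\}\subset M'$, where $X\varphi$ has a positive
lower bound. So it reaches $\partial M$ in finite time. It does so
transversally by (2.1), and the exit time is smooth. Define $-\lambda(x)$ as
the integral of $v\cdot X$ along this trajectory. If $v=\nabla\lambda$ on
$M'$, then $v$ has a smooth potential near $x_*$. The potential differs from
$\lambda$ by a constant on a connected punctured neighborhood of $x_*$.
\hfill$\Box$

\begin{Theorem}
Let $p,q$ be smooth invertible $3\times3$ matrix functions on $\Omega\tM'$.
Let $a,b,v$ be smooth on $M'$ and $v\cdot X=0$. If
$\int_\gamma pA(a,b,v)q\,dt=0$ for all geodesics of $M'$ between boundary
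points, then $a=b=0$ and $v=0$.
\end{Theorem}

{\bf Proof.} Define a weight on triples $h=(a,b,v)$, with no constraint on
$v$, by
$$
W(x,\xi)h=\big((pAq)(x,\xi),\ (pAq)(x,-\xi),\ v\cdot X\big),\qquad|\xi|=1.
$$
The given triple satisfies $I_Wh=0$; for the second component, reverse the
geodesic. In (4.2), the first term is even in $\xi$ and symmetric, the second
is odd, and the third is even and skew-symmetric. Hence each of
$$
Q_\xi a,\qquad Q_\xi b,\qquad v\cdot\xi,\qquad v\cdot X
$$
is obtained from $Wh$ by applying a smooth matrix. Regard rows as linear forms
in $h$. By (3.2) and (3.14), ${\cal M}_W$ locally contains the components of
$\zeta^\alpha a$ and $\zeta^\alpha b$ for $|\alpha|=N$. It also contains
$$
X^kj_{kl}(v\cdot\xi)+\zeta_l(v\cdot X)=(\zeta\cdot X)v_l .
$$
So $W$ is of finite type, and Theorem 3.1 applies. \hfill$\Box$

\section{Nonlinear problem}

\begin{Theorem}
Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\geq3$
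with strictly convex boundary that admits a smooth strictly convex function.
Let $f_1,f_2$ be arbitrary smooth complex second rank tensor fields on $M$.

{\rm(i)} Let $n\geq4$. Then $\Psi[f_1]=\Psi[f_2]$ if and only if
$f_2-f_1=\mu E$ for a function $\mu$, and $\Phi[f_1]=\Phi[f_2]$ if and only if
$f_1=f_2$.

{\rm(ii)} Let $n=3$ and $f_i=a_i+\mu_iE+L_{v_i}$ as in (4.1). Then
$\Psi[f_1]=\Psi[f_2]$ if and only if there is $\lambda\in C^\infty(M)$ with
$$
\lambda|_{\partial M}=0,\qquad v_2=v_1+\nabla\lambda,\qquad
a_1\sin2\lambda=0,\qquad a_2=a_1\cos2\lambda .
$$
The equality $\Phi[f_1]=\Phi[f_2]$ holds if and only if, in addition,
$S[f_2-f_1]=0$. When $a_1=a_2$, the last condition means $\mu_1=\mu_2$.
\end{Theorem}

{\bf Proof.} By Lemma 2.2 and (3.3), the statements on $\Phi$ follow from
those on $\Psi$. The conditions for $\Psi$ are sufficient because $Q_\xi E=0$
and because of (4.3). We prove that they are necessary.

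Extend $f_i$ smoothly to $M_1$. Let
$V_i(x,\xi):{\mathbb C}^n\to T^{\mathbb C}_xM_1$ solve $HV_i=(Q_\xi f_i)V_i$
and coincide with the fixed frame on $\partial_-\Omega M_1$. It is smooth and
invertible on $\Omega\tM$. Let $\gamma:[0,l]\to M$ be a unit speed geodesic
between boundary points and $\Upsilon$ the parallel transport along it. Then
$V_i(l)=\Psi[f_i]\Upsilon V_i(0)$. Integrating
$H(V_1^{-1}V_2)=V_1^{-1}Q_\xi(f_2-f_1)V_2$, we obtain
$$
\begin{array}{rcl}
\displaystyle\int_0^lV_1^{-1}Q_{\dot\gamma}(f_2-f_1)V_2\,dt
&=&V_1^{-1}V_2\big|_0^l\\
&=&V_1(0)^{-1}\Upsilon^{-1}\big(\Psi[f_1]^{-1}\Psi[f_2]-E\big)\Upsilon V_2(0).
\end{array}
\eqno{(5.1)}
$$
Assume $\Psi[f_1]=\Psi[f_2]$, so that (5.1) vanishes. If $n\geq4$, Theorem 3.6
shows that the trace free part of $f_2-f_1$ is zero.

Let $n=3$. Take $\lambda$ from Lemma 4.1 for $v=v_2-v_1$, extend it smoothly
to $\tM'$, and put $V=R_\lambda V_1$. By (4.3),
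$$
H(V^{-1}V_2)=V^{-1}A(a_2-a_1\cos2\lambda,\ -a_1\sin2\lambda,\
v_2-v_1-\nabla\lambda)\,V_2 .
$$
Since $V=V_1$ over $M'\cap\partial M$, the right-hand side has zero integral
along every geodesic of $M'$ between boundary points. By Theorem 4.2, the
three arguments of $A$ vanish on $M'$. By Lemma 4.1, $\lambda$ extends
smoothly to $M$, and the required equalities hold at $x_*$ by continuity.
\hfill$\Box$

\begin{Corollary}
Let $n=3$. Assume either that $f_2-f_1$ is closed (for instance, symmetric),
or that $a_1\neq0$ on a dense subset of $M$. Then $\Phi[f_1]=\Phi[f_2]$
implies $f_1=f_2$, and $\Psi[f_1]=\Psi[f_2]$ implies $f_2-f_1=\mu E$.
\end{Corollary}

{\bf Proof.} In the first case $\Delta\lambda=0$. In the second case
$\sin2\lambda\equiv0$, so $\lambda$ is constant. In both cases the boundary
condition gives $\lambda=0$. \hfill$\Box$

\section{Stability estimate}

\begin{Theorem}
Let $(M,g)$ be as in Theorem 5.1, and let ${\cal B}$ be a set of second rank
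tensor fields that is bounded in $C^\infty(M)$. There is a constant
$C=C(M,g,{\cal B})$ such that
$$
\|f_2-f_1\|_{L^2(M)}\leq
C\,\big\|\Phi[f_1]^{-1}\Phi[f_2]-E\big\|_{H^1(\partial_+\Omega M)}
\eqno{(6.1)}
$$
for all $f_1,f_2\in{\cal B}$, provided that $f_2-f_1$ is closed if $n=3$.
\end{Theorem}

We follow the scheme of \cite{SU} and \cite{H}, in which ellipticity and
injectivity give stability. The convex function lets us apply it in the
presence of conjugate points.

Let ${\cal G}$ be the manifold of maximal oriented geodesics of $\tM$, and let
$W$ be a weight over $\tM$. For the natural measure on ${\cal G}$, the adjoint
of $I_W$ is $I_W^*u(x)=\int_{\Omega_x}W^*(x,\xi)u(\gamma_{x,\xi})\,d\xi$. We
use the following standard fact, see \cite{FSU}. If $B(x,\xi,t)$ is smooth and
supported in small $|t|$, then
$h\mapsto\int_{\Omega_x}\int B\,h(\gamma_{x,\xi}(t))\,dt\,d\xi$ is a classical
pseudodifferential operator of order $-1$ with the principal symbol
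$2\pi\int_{\Omega_x}B(x,\xi,0)\,\delta(\zeta\cdot\xi)\,d\xi$.

It follows that the maps
$$
I_W:H_c^{s-1/2}(\tM)\to H_c^s({\cal G}),\qquad
I_W^*:H_c^s({\cal G})\to H_{loc}^{s+1/2}(\tM)\qquad(s\geq0)
\eqno{(6.2)}
$$
are continuous. Indeed, by a partition of unity we may assume that every
orbit of the geodesic flow meets $\supp W$ only within a short time interval.
Then $I_W^*I_W$ has order $-1$, which gives the case $s=0$. Differentiation
under the integral sign gives integer $s$, and interpolation gives the rest.

\begin{Lemma}
Let ${\cal D}$ be a first order differential operator on $\tM$, possibly zero.
Assume the following for every $x$, real $\zeta\neq0$ and unit
$\xi_0\perp\zeta$: a vector annihilated by the principal symbol of ${\cal D}$
at $(x,\zeta)$, and by $W(x,\xi)$ for all $\xi\perp\zeta$ near $\pm\xi_0$, is
zero. Let $s\geq0$, and let $h\in H^{-1/2}$ be supported in a fixed compact
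subset of $\tM$. If $I_Wh\in H^{s+1/2}$ and ${\cal D}h\in H^{s-1}$, then
$h\in H^s$. Moreover,
$$
\|h\|_{L^2}\leq C\big(\|I_Wh\|_{H^{1/2}}+\|{\cal D}h\|_{H^{-1}}
+\|h\|_{H^{-1/2}}\big).
\eqno{(6.3)}
$$
\end{Lemma}

{\bf Proof.} Suppose that the compact set of points near which $h$ is not in
$H^s$ is nonempty. Let $x_1$ maximize $\varphi$ on it, and put
$\Sigma=\{\xi\in\Omega_{x_1}\mid d\varphi(\xi)=0\}$. Take a cutoff $\psi$ with
small support that equals 1 near $x_1$. Let $\chi\geq0$ be a smooth function
on $\Omega\tM$ that is positive on $\Sigma$. If its support is close enough to
$\Sigma$, then, by convexity, geodesics issued from $\supp\chi$ meet
$\supp\psi$ only at small times, and meet $\supp(1-\psi)$ only in a set
$\{\varphi\geq\varphi(x_1)+c\}$ with $c>0$.

Put ${\cal N}=I^*_{\chi W}I_W$. By (6.2), ${\cal N}h\in H^{s+1}$. Since $h$ is
locally in $H^s$ on $\{\varphi>\varphi(x_1)\}$, (6.2) also gives
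${\cal N}(1-\psi)h\in H^{s+1}$. Thus ${\cal N}\psi h\in H^{s+1}$. The operator
${\cal N}\psi$ is pseudodifferential of order $-1$, and its principal symbol
at $x_1$ is $2\pi\int\chi W^*W\delta(\zeta\cdot\xi)\,d\xi$. Since $n\geq3$,
the set $\Sigma\cap\zeta^\bot$ contains a pair $\pm\xi_0$. By the hypothesis,
the symbols of ${\cal N}\psi$ and ${\cal D}$ have no common null vector over
$x_1$. Elliptic regularity gives $h\in H^s$ near $x_1$, a contradiction.
Estimate (6.3) follows from the case $s=0$ by the closed graph theorem.
\hfill$\Box$

\medskip

Extend the fields $f_i$ to $M_1$ by a fixed continuous linear extension
operator. Define $V_i$ as in Section 5, but with $P_\xi$ in place of $Q_\xi$.
For a tensor field $h\in L^2(M)$, extended by zero, put
$$
I_{f_1,f_2}h(\gamma)=\int V_1^{-1}(P_{\dot\gamma}h)V_2\,dt,\qquad
\gamma\in{\cal G}.
$$

\begin{Lemma}
For every smooth $f$ there is a $C$ such that
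$\|h\|_{L^2}\leq C\|I_{f,f}h\|_{H^{1/2}}$ for all $h\in L^2(M)$, provided that
$h$ is closed in the interior of $M$ if $n=3$.
\end{Lemma}

{\bf Proof.} It is enough to prove the estimate with a compact remainder, and
to show that $I_{f,f}h=0$ implies $h=0$. Write $V=V_1=V_2$. The matrix
$V^{-1}\pi_{\dot\gamma}V$ is constant along $\gamma$. So, taking the trace, we
see that $I_{f,f}h=0$ implies
$$
S[h]=0,\qquad\int V^{-1}(Q_{\dot\gamma}h)V\,dt=0.
\eqno{(6.4)}
$$

Let $n\geq4$. By Lemma 3.5 and the equality $P_\xi E=\pi_\xi$, Lemma 6.2
applies with ${\cal D}=0$. It gives the estimate with a compact remainder and
shows that elements of the kernel are smooth. They vanish by (6.4), Theorem
3.6 and (3.3).

Let $n=3$, $h=a+\mu E+L_v$, and let $a_f$ be the trace free symmetric part of
$f$. For any function $\lambda$,
$$
H(V^{-1}\lambda L_\xi V)=V^{-1}A(0,2\lambda a_f,\nabla\lambda)V .
\eqno{(6.5)}
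$$
Define a weight and a differential operator on quadruples by
$$
W(a,\mu,b,v)=V^{-1}\big(P_\xi(a+\mu E+L_v)+L_\xi Q_\xi b\big)V,\qquad
{\cal D}(a,\mu,b,v)=\dv v .
$$
They satisfy the hypothesis of Lemma 6.2. Indeed, separating the terms by
parity and symmetry and using Lemma 3.5, we see that a vector annihilated by
the matrices $W(x,\xi)$ has $a=b=0$, $\mu=0$ and $v\in{\mathbb C}\zeta$. Then
$\zeta\cdot v=0$ gives $v=0$.

Let $\lambda_0\in H^1_0(M_1)$ solve $\Delta\lambda_0=\dv v$ in $\tM$. It is
harmonic off $\partial M$. Fix $\psi\in C_0^\infty(\tM)$ equal to 1 near $M$,
and put
$$
\lambda=\psi\lambda_0,\qquad\hat v=v-\nabla\lambda,\qquad
\hat h=(a,\mu,-2\lambda a_f,\hat v).
$$
By (6.5), $I_W\hat h=I_{f,f}h$. The function
${\cal D}\hat h=-[\Delta,\psi]\lambda_0$ is smooth. Both $\hat h$ and
${\cal D}\hat h$ are bounded in $L^2$ by $C\|h\|_{L^2}$. So (6.3) bounds
$\|\hat h\|_{L^2}$ by $C\|I_{f,f}h\|_{H^{1/2}}$ and a remainder that is
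compact in $h$. In the collar $M_1\setminus M$ we have
$\nabla\lambda=-\hat v$, and $\lambda$ vanishes on $\partial M_1$. Since
$\lambda$ is harmonic inside $M$,
$$
\|\lambda\|_{H^1(M)}\leq C\|\lambda\|_{H^{1/2}(\partial M)}
\leq C\|\hat v\|_{L^2}.
$$
Hence $\|h\|_{L^2}\leq C\|\hat h\|_{L^2}$, and the estimate with a compact
remainder is proved.

Suppose $I_{f,f}h=0$. Then $\hat h$ is smooth by Lemma 6.2, so $\lambda$ is
smooth on the closed collar. As a harmonic function with smooth boundary
values, it is also smooth on $M$. Thus $h\in C^\infty(M)$. Let $\lambda_1$ be
given by Lemma 4.1 for $v$. By (6.4) and (6.5), the integrals of
$V^{-1}A(a,-2\lambda_1a_f,v-\nabla\lambda_1)V$ along geodesics of $M'$ between
boundary points vanish. Theorem 4.2 gives $a=0$ and $v=\nabla\lambda_1$. Then
$\lambda_1$ is smooth on $M$, harmonic and zero on the boundary, so $v=0$.
Finally, $\mu=0$ by (6.4) and (3.3). \hfill$\Box$

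\medskip

{\bf Proof of Theorem 6.1.} We first show that, uniformly for
$f_1,f_2\in{\cal B}$,
$$
\|I_{f_1,f_2}(f_2-f_1)\|_{H^{1/2}({\cal G})}\leq
C\|\Phi[f_1]^{-1}\Phi[f_2]-E\|_{H^1(\partial_+\Omega M)}.
\eqno{(6.6)}
$$
Let $\tilde w$ be the function on the left. It vanishes on geodesics that
miss the interior of $M$. Let $w$ be its pullback to $\partial_+\Omega M$.
Formula (5.1) holds with $P,\Phi$ in place of $Q,\Psi$, and the length of a
geodesic is smooth on $\partial_+\Omega M$ up to the boundary
\cite[Section 4.1]{Sh1}. So $\|w\|_{H^1}$ is bounded by the right-hand side
of (6.6).

The map $\partial_+\Omega M\to{\cal G}$ is a diffeomorphism onto its image
away from tangent vectors. Near a tangent geodesic, choose coordinates $(y,z)$
on ${\cal G}$ in which $z$ is the maximum along the geodesic of the signed
distance $\rho$ to $\partial M$, positive inside $M$. By the Morse lemma with
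parameters, $\rho=z-\sigma^2$ for a smooth parameter $\sigma$ along the
geodesic. Thus $(y,\sigma)$, $\sigma\geq0$, are coordinates on
$\partial_+\Omega M$. We have $w(y,0)=0$, $\tilde w(y,z)=w(y,\sqrt z)$ for
$z\geq0$, and $\tilde w=0$ for $z<0$. After localization, the $L^2$-norms of
$\tilde w$ and $\partial_y\tilde w$ are bounded by $C\|w\|_{H^1}$. For fixed
$y$, the inequality $4\sigma\sigma'\leq(\sigma+\sigma')^2$ gives
$$
\iint\frac{|\tilde w(z)-\tilde w(z')|^2}{|z-z'|^2}dz\,dz'\leq
\iint\frac{|w(\sigma)-w(\sigma')|^2}{|\sigma-\sigma'|^2}d\sigma\,d\sigma'
+4\int\frac{|w|^2}{\sigma}d\sigma\leq C\|w(y,\cdot)\|^2_{H^1}.
$$
Integrating in $y$, we obtain (6.6).

Suppose that (6.1) fails. Then there are pairs $f_1^k\neq f_2^k$ in
${\cal B}$, with closed differences if $n=3$, such that
$$
\|\Phi[f^k_1]^{-1}\Phi[f^k_2]-E\|_{H^1}=o\big(\|f_2^k-f_1^k\|_{L^2}\big).
\eqno{(6.7)}
$$
Passing to a subsequence, we may assume that both sequences converge in
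$C^\infty(M)$. The limits have equal data, and their difference is closed if
$n=3$. By Theorem 5.1 and Corollary 5.2 they are the same field $f$. The
weights of $I_{f_1^k,f_2^k}$ therefore converge to the weight of $I_{f,f}$ in
$C^\infty(\Omega\tM)$. By (6.2) and the closed graph theorem, the linear map
$W\mapsto I_W$ is continuous into the space of bounded operators from $L^2(M)$
to $H^{1/2}({\cal G})$. So Lemma 6.3 gives, for large $k$,
$$
\|f_2^k-f_1^k\|_{L^2}\leq2C\|I_{f_1^k,f_2^k}(f_2^k-f_1^k)\|_{H^{1/2}}.
$$
This contradicts (6.6) and (6.7). \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{FSU} B. Frigyik, P. Stefanov, G. Uhlmann. The X-ray transform for a
generic family of curves and weights. {\it J. Geom. Anal.} {\bf 18} (2008),
89--108.

\bibitem{H} S. Holman. Generic local uniqueness and stability in polarization
tomography. {\it J. Geom. Anal.} {\bf 23} (2013), 229--269.

\bibitem{J} F. John. The ultrahyperbolic differential equation with four
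independent variables. {\it Duke Math. J.} {\bf 4} (1938), 300--322.

\bibitem{N} R. Novikov. On iterative reconstruction in the nonlinearized
polarization tomography. arXiv:0904.2469.

\bibitem{NS} R. Novikov, V. Sharafutdinov. On the problem of polarization
tomography: I. {\it Inverse Problems} {\bf 23} (2007), 1229--1257;
arXiv:math-ph/0702080.

\bibitem{PSUZ} G. Paternain, M. Salo, G. Uhlmann, H. Zhou. The geodesic X-ray
transform with matrix weights. {\it Amer. J. Math.} {\bf 141} (2019),
1707--1750; arXiv:1605.07894.

\bibitem{Sh1} V. Sharafutdinov. {\it Integral Geometry of Tensor Fields.}
VSP, Utrecht, 1994.

\bibitem{Sh2} V. Sharafutdinov. The problem of polarization tomography: II.
{\it Inverse Problems} {\bf 24} (2008), 035010.

\bibitem{Sm} K. T. Smith. Formulas to represent functions by their
derivatives. {\it Math. Ann.} {\bf 188} (1970), 53--77.

\bibitem{SU} P. Stefanov, G. Uhlmann. Stability estimates for the X-ray
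transform of tensor fields and boundary rigidity. {\it Duke Math. J.}
{\bf 123} (2004), 445--467.

\bibitem{SUV} P. Stefanov, G. Uhlmann, A. Vasy. Local and global boundary
rigidity and the geodesic X-ray transform in the normal gauge. {\it Ann. of
Math.} {\bf 194} (2021), 1--95.

\bibitem{T} G. Thorbergsson. Closed geodesics on non-compact Riemannian
manifolds. {\it Math. Z.} {\bf 159} (1978), 249--258.

\bibitem{UV} G. Uhlmann, A. Vasy. The inverse problem for the local geodesic
ray transform. {\it Invent. Math.} {\bf 205} (2016), 83--120.

\bibitem{UZ} G. Uhlmann, J. Zhai. Invertibility of local geodesic transverse
and mixed ray transforms II: higher order tensors. arXiv:2402.12640.

\bibitem{Va} A. Vasy. A semiclassical approach to geometric X-ray transforms
in the presence of convexity. arXiv:2012.14307.

\bibitem{Ve} L. Vertgeim. Integral geometry with a matrix weight, and a
nonlinear problem of recovering matrices. {\it Soviet Math. Dokl.} {\bf 44}
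(1992), 132--135.

\end{thebibliography}

\end{document}
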